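\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\HH}{\mathfrak{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}

\title{\textbf{Total variation convergence to chi-squared combinations:\\
a short proof via Plancherel's theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Azmoodeh, Peccati and Poly described, in terms of the Malliavin operators
$\Gamma_r$, when a sequence in a finite sum of Wiener chaoses converges in total
variation to a linear combination of independent centered chi-squared variables.
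We give a short proof of their theorem. After factorising the polynomial in their
condition, we obtain from one integration by parts per factor an identity between
Fourier transforms. Both directions of the theorem follow from this identity and
Plancherel's theorem. The proof does not use the Nourdin--Poly theorem on
convergence in total variation, or any anti-concentration inequality for Gaussian
polynomials. As a result, the sufficient condition holds for all smooth Gaussian
functionals, with a rate that involves no chaos order.
\end{abstract}

\noindent{\bf Keywords}: Malliavin calculus, Wiener chaos, cumulants,
characteristic functions, total variation distance.

\noindent{\bf MSC 2020}: 60F05; 60E10; 60H07.

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main result of
Azmoodeh, Peccati and Poly \cite[Theorem 3.2]{APP}, in both directions and in the
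total variation distance. From Gaussian analysis we need only the basic rules of
Malliavin calculus and, for the necessity of the conditions, the equivalence of
$L^p$ norms on a finite sum of chaoses.

\subsection{Overview}

Let $W$ be an isonormal Gaussian process over a real separable Hilbert space
$\HH$, with Wiener chaoses $\mathcal H_q$; the notation is recalled in
Section~\ref{s:prelim}. Fix $k\geq1$, non-zero real numbers
$\alpha_1,\dots,\alpha_k$ and orthonormal vectors $e_1,\dots,e_k\in\HH$. The
target is
\begin{equation}\label{e:target}
F_\infty=\sum_{j=1}^k\alpha_j(N_j^2-1),\qquad N_j=W(e_j).
\end{equation}
Let $P(x)=x\prod_{j=1}^k(x-\alpha_j)$ be the polynomial introduced in
\cite{NPo12}. For $F\in\DD^\infty$, set
\begin{equation}\label{e:R}
R(F)=\sum_{r=1}^{k+1}\frac{P^{(r)}(0)}{r!\,2^{r-1}}
\big(\Gamma_{r-1}(F)-E[\Gamma_{r-1}(F)]\big).
\end{equation}
Given a sequence $\{F_n\}$, we consider the following condition on its cumulants:
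\begin{equation}\label{e:cum}
\kappa_r(F_n)\to\kappa_r(F_\infty),\qquad r=2,\dots,k+1.
\end{equation}

\begin{thm}[See \cite{APP}]\label{t:APP}
Suppose that the $\alpha_j$ are distinct, and that
$F_n\in\bigoplus_{q=1}^M\mathcal H_q$ for a fixed $M\geq2$.

\noindent{\rm (A)} If \eqref{e:cum} holds and $E[R(F_n)\,|\,F_n]\to0$ in $L^2$,
then $\dtv(F_n,F_\infty)\to0$.

\noindent{\rm (B)} If $\dtv(F_n,F_\infty)\to0$, then \eqref{e:cum} holds and
$E[R(F_n)\,|\,F_n]\to0$ in $L^1$.
\end{thm}

The earlier work closest to ours is the following.

\begin{itemize}
\item[--] In \cite{APP}, Part (A) is proved by extracting a convergent
subsequence and identifying its limit through a recursion for the moments.
Part (B) is proved in three steps, by uniform estimates over a class of test
functions followed by a density argument. Both parts use a Stein-type operator
of order $k$.

\item[--] The method of moments can be replaced by a differential equation for
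the characteristic function. This idea goes back to Tikhomirov \cite{Tik}, and
was used on Wiener chaos in \cite{NO,NP09}. For the target \eqref{e:target}, it
was developed by Arras, Azmoodeh, Poly and Swan \cite{AAPS}, by Arras, Mijoule,
Poly and Swan \cite{AMPS}, and by Krein \cite{Krein}. This is the simplest route
to convergence \emph{in law} that we know, and we also take it.

\item[--] Krein \cite{Krein} showed that the $L^1$ condition is necessary and
sufficient for convergence in law, for a larger class of targets. Gamma targets
were treated by D\"obler and Peccati \cite{DP}. For targets with a first-order
Stein operator, total variation convergence is characterised through Stein
kernels in \cite{CPU,KT}.
\end{itemize}

Neither moments nor pointwise convergence of characteristic functions give the
conclusion of Part (A), which concerns total variation. The proofs known to us
close this gap with a theorem of Nourdin and Poly \cite{NPo13}: in a fixed sum of
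chaoses, convergence in law to a non-constant limit implies convergence in total
variation. That theorem rests on a regularisation argument and on the
Carbery--Wright inequality \cite{CW}, which controls the small values of
$\|DF_n\|_\HH$. Our proof differs from the existing ones in three respects.

\begin{itemize}
\item[(a)] We never expand $P$. Taking its factors one at a time, we get the
differential equation from a one-line recursion (Lemma~\ref{l:identity}). No
operator of order $k$ has to be computed, and no coefficients have to be matched
with those of the target.

\item[(b)] The coefficients of the resulting equation are constants plus
square-integrable functions. Plancherel's theorem then turns pointwise convergence
of Fourier transforms into convergence in total variation
(Lemma~\ref{l:plancherel}). This replaces \cite{NPo13} and \cite{CW}.

\item[(c)] The same lemma proves Part (B), so the converse needs no separate
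analysis of test functions.
\end{itemize}

Our Theorem~\ref{t:main} contains Theorem~\ref{t:APP}. It also shows that
Part (A) holds without any assumption on the chaos expansion of $F_n$. We never
use that the $\alpha_j$ are distinct.

\subsection{Plan}

Section~\ref{s:prelim} lists the standard facts that we use.
Section~\ref{s:main} contains the proof, followed by a rate of convergence that
comes out of it. Section~\ref{s:example} writes out the main formulae for $k=2$.

\section{Tools from Gaussian and Fourier analysis}\label{s:prelim}

\subsection{Malliavin operators}

We follow the notation of \cite{NPbook}: $D$ is the Malliavin derivative,
$L^{-1}$ is the pseudo-inverse of the Ornstein--Uhlenbeck generator, and
$\DD^\infty=\bigcap_{m,p}\DD^{m,p}$. The operator $L^{-1}$ vanishes on constants
and equals $-1/q$ on $\mathcal H_q$ for $q\geq1$. If $F,G\in\DD^\infty$, then
$\langle DF,-DL^{-1}G\rangle_\HH\in\DD^\infty$. One can therefore define, as in
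\cite{NP10},
\[
\Gamma_0(F)=F,\qquad
\Gamma_r(F)=\langle DF,-DL^{-1}\Gamma_{r-1}(F)\rangle_\HH,\quad r\geq1.
\]
The integration by parts formula \cite[Section 2.9]{NPbook} says that, for
$F,G\in\DD^\infty$ with $E[G]=0$ and for $\phi$ of class $C^1$ with bounded
derivative,
\begin{equation}\label{e:ibp}
E[G\,\phi(F)]=E\big[\phi'(F)\,\langle DF,-DL^{-1}G\rangle_\HH\big].
\end{equation}
We shall apply it only to $\phi(x)=x$ and $\phi(x)=e^{itx}$.

\subsection{Finite sums of chaoses}

We say that $G$ has \emph{degree at most $m$} if
$G\in\bigoplus_{q=0}^m\mathcal H_q$; such a variable belongs to $\DD^\infty$.
All $L^p$ norms are equivalent on these variables \cite[Chapter 5]{Janson}: for
$1\leq p<\infty$, there is a constant $c_{m,p}$ such that
\begin{equation}\label{e:hyper}
\|G\|_p\leq c_{m,p}\|G\|_1\qquad\text{whenever $G$ has degree at most $m$.}
\end{equation}
The next consequence is standard. It is needed only for Part (B).

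\begin{lemma}\label{l:bounded}
If $\{F_n\}$ is tight and each $F_n$ has degree at most $M$, then $\{F_n\}$ and
$\{R(F_n)\}$ are bounded in $L^p$ for every $p<\infty$.
\end{lemma}

\begin{proof}
Choose $a$ such that $c_{M,2}\,\PP(|F_n|>a)^{1/2}\leq\frac12$ for all $n$. By
Cauchy--Schwarz and \eqref{e:hyper}, $\|F_n\|_1\leq a+\frac12\|F_n\|_1$. Hence
$\{F_n\}$ is bounded in $L^1$, and so in every $L^p$. By the product formula for
multiple integrals, $\Gamma_r(F_n)$ has degree at most $(r+1)M$. The chaos
expansion gives $E\|DF_n\|_\HH^2\leq M\|F_n\|_2^2$ and
$E\|DL^{-1}G\|_\HH^2\leq\|G\|_2^2$, whence
\[
\|\Gamma_r(F_n)\|_1\leq\sqrt M\,\|F_n\|_2\,\|\Gamma_{r-1}(F_n)\|_2 .
\]
By \eqref{e:hyper} and induction on $r$, each sequence $\{\Gamma_r(F_n)\}_n$ is
bounded in every $L^p$.
\end{proof}

\subsection{Signed measures and cumulants}

For a finite signed measure $\rho$ on $\R$, we write $|\rho|$ for its variation,
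$\|\rho\|=|\rho|(\R)$, and $\hat\rho(t)=\int e^{itx}\rho(dx)$. If
$\int|x|\,|\rho|(dx)<\infty$, then the measure $x\rho$ has Fourier transform
$-i\hat\rho'$. We use Plancherel's theorem in this form: if
$\hat\rho\in L^2(\R)$, then $\rho$ has a density $g$, and
$2\pi\|g\|_{L^2(\R)}^2=\|\hat\rho\|_{L^2(\R)}^2$.

The law of $F$ is denoted by $\mu_F$, and
$\dtv(F,G)=\sup_A|\mu_F(A)-\mu_G(A)|=\frac12\|\mu_F-\mu_G\|$, the supremum being
over Borel sets. If $F$ is centered and has moments of all orders, then the
definition of the cumulants gives
\begin{equation}\label{e:defcum}
-i\,\frac{\hat\mu_F'(t)}{\hat\mu_F(t)}
=\sum_{r=1}^k\frac{\kappa_{r+1}(F)}{r!}\,(it)^r+o(t^k),\qquad t\to0.
\end{equation}

\section{Main results}\label{s:main}

In this section, $C$ denotes a constant that depends only on
$\alpha_1,\dots,\alpha_k$ and may change from line to line.

\subsection{A factorised identity}

To a centered $F\in\DD^\infty$ we attach the signed measure
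$\nu_F(A)=E[R(F)\mathbf 1_A(F)]$. Its density with respect to $\mu_F$ is
$E[R(F)\,|\,F=x]$, so that
\[
\|\nu_F\|=E\big|E[R(F)\,|\,F]\big|,\qquad \hat\nu_F(t)=E[R(F)e^{itF}].
\]
For $1\leq j\leq k$ and $t\in\R$, put
\[
w_j(t)=\prod_{l=1}^j\frac{2it}{1-2i\alpha_lt},\qquad
\beta_j=\prod_{l=1}^j\frac{-1}{\alpha_l}\neq0 .
\]
The rational function $w_j$ has no real pole, vanishes only at $t=0$, and tends
to $\beta_j$ at infinity. In particular it is bounded, and
\begin{equation}\label{e:decay}
|w_j(t)-\beta_j|\leq\frac{C}{1+|t|},\qquad t\in\R.
\end{equation}

\begin{lemma}\label{l:identity}
For every centered $F\in\DD^\infty$,
\begin{equation}\label{e:identity}
-i\hat\mu_F'=\psi_F\,\hat\mu_F+w_k\,\hat\nu_F,\qquad
\psi_F=\sum_{j=1}^kc_j(F)\,w_j,
\end{equation}
where the real numbers $c_j(F)$ are linear combinations of
$\kappa_2(F),\dots,\kappa_{k+1}(F)$ whose coefficients do not depend on $F$.
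Moreover, $R(F_\infty)=0$.
\end{lemma}

\begin{proof}
For centered $G\in\DD^\infty$, let
\[
\Lambda G=\tfrac12\big(\langle DF,-DL^{-1}G\rangle_\HH-E[FG]\big),
\]
which is again centered by \eqref{e:ibp}. Since $L^{-1}$ vanishes on constants,
$\Lambda^rF=2^{-r}(\Gamma_r(F)-E[\Gamma_r(F)])$. Thus \eqref{e:R} reads
\[
R(F)=\sum_{r=1}^{k+1}\frac{P^{(r)}(0)}{r!}\,\Lambda^{r-1}F
=(\Lambda-\alpha_k)\cdots(\Lambda-\alpha_1)F .
\]
Set $G_0=F$, $G_j=(\Lambda-\alpha_j)G_{j-1}$ and
$c_j=c_j(F)=\frac12E[FG_{j-1}]$. By \eqref{e:ibp},
$E[G_{j-1}e^{itF}]=2it\,E[(G_j+\alpha_jG_{j-1}+c_j)e^{itF}]$, that is,
\[
E[G_{j-1}e^{itF}]
=\frac{2it}{1-2i\alpha_jt}\Big(c_j\,\hat\mu_F(t)+E[G_je^{itF}]\Big).
\]
Applying this for $j=1,\dots,k$ in turn gives \eqref{e:identity}, because
$E[G_0e^{itF}]=-i\hat\mu_F'(t)$ and $G_k=R(F)$.

Since $\hat\nu_F(0)=E[R(F)]=0$, the last term in \eqref{e:identity} is $o(t^k)$
as $t\to0$. Hence $\psi_F$ has the expansion on the right of \eqref{e:defcum}.
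As $w_j(t)=(2it)^j(1+O(t))$, equating coefficients gives an invertible triangular
system, with a matrix independent of $F$, which expresses the $c_j$ through
$\kappa_2(F),\dots,\kappa_{k+1}(F)$.

Finally, take $F=F_\infty$. Then $DF=\sum_l2\alpha_lN_le_l$ and
$-DL^{-1}(N_j^2-1)=N_je_j$, so that $\Lambda(N_j^2-1)=\alpha_j(N_j^2-1)$. Each
summand of $F_\infty$ is therefore annihilated by one of the commuting factors
$\Lambda-\alpha_j$.
\end{proof}

\begin{rmk}
After multiplication by $\prod_j(1-2i\alpha_jt)$, the identity
\eqref{e:identity} becomes an equation with polynomial coefficients, of the kind
used in \cite{AAPS,AMPS,Krein}. For $F=F_\infty$, it is the Fourier form of the
non-local Stein identity for infinitely divisible laws \cite{AH}. We keep the
denominators in order to exploit \eqref{e:decay}.
\end{rmk}

\subsection{The criterion}

\begin{thm}\label{t:main}
Let $M\geq2$ and $F_n\in\bigoplus_{q=1}^M\mathcal H_q$, $n\geq1$. As
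$n\to\infty$, the following are equivalent:
\begin{description}
\item[(i)] $\dtv(F_n,F_\infty)\to0$;
\item[(ii)] \eqref{e:cum} holds, and $E[R(F_n)\,|\,F_n]\to0$ in $L^2$;
\item[(iii)] \eqref{e:cum} holds, and $E[R(F_n)\,|\,F_n]\to0$ in $L^1$.
\end{description}
The implications {\bf (ii)} $\to$ {\bf (iii)} $\to$ {\bf (i)} hold for every
sequence of centered elements of $\DD^\infty$.
\end{thm}

Let $\{F_n\}$ be any sequence of centered elements of $\DD^\infty$. For
$n\leq\infty$, write $\mu_n,\nu_n,\psi_n$ for $\mu_{F_n},\nu_{F_n},\psi_{F_n}$,
and set
\[
\sigma_n=\mu_n-\mu_\infty,\qquad
\varepsilon_n=\sum_{r=2}^{k+1}|\kappa_r(F_n)-\kappa_r(F_\infty)|,\qquad
b_n=\sum_{j=1}^kc_j(F_n)\beta_j,\qquad b=b_\infty .
\]
By Lemma~\ref{l:identity}, we have $\nu_\infty=0$ and
$|c_j(F_n)-c_j(F_\infty)|\leq C\varepsilon_n$. In particular,
$|\psi_n-\psi_\infty|\leq C\varepsilon_n$ on $\R$, and
$|b_n-b|\leq C\varepsilon_n$. Subtracting the identities \eqref{e:identity} for
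$F_n$ and $F_\infty$ yields
\begin{equation}\label{e:diff}
-i\hat\sigma_n'=\psi_\infty\,\hat\sigma_n+(\psi_n-\psi_\infty)\,\hat\mu_n
+w_k\,\hat\nu_n .
\end{equation}
Both directions of the theorem rest on the next lemma.

\begin{lemma}\label{l:plancherel}
Assume that $\varepsilon_n\to0$, that $\sup_n\|\nu_n\|<\infty$, and that
$\hat\sigma_n(t)\to0$ and $\hat\nu_n(t)\to0$ for every $t\neq0$. Then, for every
compact set $K\subset\R$,
\begin{equation}\label{e:local}
\big|(x-b)\,\sigma_n-\beta_k\,\nu_n\big|(K)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Consider the finite signed measure
\begin{equation}\label{e:rho}
\rho_n=(x-b)\,\sigma_n-(b_n-b)\,\mu_n-\beta_k\,\nu_n .
\end{equation}
By \eqref{e:diff}, its Fourier transform is the right-hand side of
\eqref{e:diff} with each $w_j$ replaced by $w_j-\beta_j$. Hence, by
\eqref{e:decay},
\begin{equation}\label{e:rhohat}
|\hat\rho_n(t)|\leq
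C\,\frac{|\hat\sigma_n(t)|+\varepsilon_n+|\hat\nu_n(t)|}{1+|t|}.
\end{equation}
The numerator is uniformly bounded and tends to zero for $t\neq0$, so
$\hat\rho_n\to0$ in $L^2(\R)$ by dominated convergence. By Plancherel's theorem,
$\rho_n$ has a density $g_n$, and $g_n\to0$ in $L^2(\R)$. It follows that
$|\rho_n|(K)=\int_K|g_n|\to0$. Since $b_n\to b$, this proves \eqref{e:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The implication {\bf (ii)} $\to$ {\bf (iii)} is immediate.

\smallskip
\noindent[Proof of {\bf (iii)} $\to$ {\bf (i)}]
The assumption is that $\varepsilon_n\to0$ and $\|\nu_n\|\to0$. By
\eqref{e:diff},
$|\hat\sigma_n'|\leq C(|\hat\sigma_n|+\varepsilon_n+\|\nu_n\|)$. Since
$\hat\sigma_n(0)=0$, Gronwall's lemma gives
\[
|\hat\sigma_n(t)|\leq(e^{C|t|}-1)(\varepsilon_n+\|\nu_n\|)\to0 .
\]
Thus Lemma~\ref{l:plancherel} applies. As $\|\nu_n\|\to0$, it shows that
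$|\sigma_n|(K)\to0$ for every compact set $K$ not containing $b$. Now, for any
Borel set $K$, splitting $A$ into $A\cap K$ and $A\setminus K$ gives
\begin{equation}\label{e:split}
\dtv(F_n,F_\infty)=\sup_A\big(\mu_\infty(A)-\mu_n(A)\big)
\leq|\sigma_n|(K)+\mu_\infty(\R\setminus K).
\end{equation}
The law $\mu_\infty$ has no atom, because $\alpha_1N_1^2$ has none and is
independent of $N_2,\dots,N_k$. So $\mu_\infty(\R\setminus K)$ can be made
arbitrarily small with $K$ compact and $b\notin K$, and {\bf (i)} follows.

\smallskip
\noindent[Proof of {\bf (i)} $\to$ {\bf (ii)}]
The sequence $\{F_n\}$ converges in law. By Lemma~\ref{l:bounded}, $\{F_n\}$ and
$\{R(F_n)\}$ are bounded in every $L^p$; in particular,
$\sup_n\|\nu_n\|<\infty$. By uniform integrability, the moments of $F_n$ and the
expectations $E[F_ne^{itF_n}]$ converge to those of $F_\infty$. Hence
$\varepsilon_n\to0$, and both $\hat\sigma_n$ and $\hat\sigma_n'$ tend to zero
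pointwise. Then \eqref{e:diff} forces $\hat\nu_n(t)\to0$ for $t\neq0$, and
Lemma~\ref{l:plancherel} applies again. As $\|\sigma_n\|\to0$ and
$\beta_k\neq0$, it shows that $|\nu_n|([-a,a])\to0$ for every $a>0$. On the
other hand,
\[
|\nu_n|(\R\setminus[-a,a])\leq E\big[|R(F_n)|\mathbf 1_{\{|F_n|>a\}}\big]
\leq\frac1a\,\sup_mE|F_mR(F_m)| .
\]
Letting $n\to\infty$ and then $a\to\infty$, we get $\|\nu_n\|\to0$. This means
that $Y_n=E[R(F_n)\,|\,F_n]$ tends to zero in $L^1$. Finally, $\{Y_n\}$ is
bounded in $L^3$ by Jensen's inequality, so
$E[Y_n^2]\leq(E|Y_n|\;E|Y_n|^3)^{1/2}\to0$.
\end{proof}

\begin{rmk}
As in \cite{APP}, condition {\bf (i)} is convergence in total variation. By
\cite{NPo13}, it may be replaced by convergence in law when the $F_n$ have bounded
degree. This further statement is not part of Theorem~\ref{t:APP}, and we neither
use nor reprove it.
\end{rmk}

\subsection{A by-product: a rate of convergence}

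The following estimate is not needed for Theorem~\ref{t:main}, but it comes from
the same formulae.

\begin{coro}\label{c:rate}
For every centered $F\in\DD^\infty$, one has
$\dtv(F,F_\infty)\leq C\Delta^{1/4}$, where
\[
\Delta=E\big|E[R(F)\,|\,F]\big|
+\sum_{r=2}^{k+1}|\kappa_r(F)-\kappa_r(F_\infty)| .
\]
\end{coro}

\begin{proof}
Take $F_n=F$ for all finite $n$, and drop the index $n$ from $\sigma_n$ and
$g_n$. We may assume that $0<\Delta\leq1$, since the case $\Delta=0$ is covered
by Theorem~\ref{t:main}. As in \cite{AMPS}, we use $\hat\mu_\infty$ as an
integrating factor. We have $\hat\mu_\infty'=i\psi_\infty\hat\mu_\infty$, so
\eqref{e:diff} gives
$|(\hat\sigma/\hat\mu_\infty)'|\leq C\Delta/|\hat\mu_\infty|$. Since
$|\hat\mu_\infty(t)|=\prod_j(1+4\alpha_j^2t^2)^{-1/4}$ is decreasing in $|t|$,
it follows that $|\hat\sigma(t)|\leq C\Delta|t|$. Also $|\hat\sigma|\leq2$, so
\eqref{e:rhohat} yields
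\[
\|g\|_{L^2(\R)}^2\leq C\Delta^2+C\int_\R\min(\Delta^2,t^{-2})\,dt\leq C\Delta .
\]
Let $K=\{x:|x-b|\geq\eta\}$, with $\eta>0$. By \eqref{e:rho} and
Cauchy--Schwarz,
\[
|\sigma|(K)\leq\int_K\frac{|g(x)|}{|x-b|}\,dx+\frac{C\Delta}{\eta}
\leq C\sqrt{\frac\Delta\eta}+\frac{C\Delta}{\eta}.
\]
The density of $N_1^2$ is at most $x^{-1/2}$ on $(0,\infty)$, so conditioning on
$N_2,\dots,N_k$ gives $\mu_\infty(\R\setminus K)\leq C\sqrt\eta$. It remains to
take $\eta=\sqrt\Delta$ in \eqref{e:split}.
\end{proof}

\begin{rmk}
For $k=\alpha_1=1$, Corollary~\ref{c:rate} can be compared with the total
variation bound in \cite[Section 1.4]{DP}. That bound is stated for variables of
degree at most $M$ and has exponent $1/(2M+1)$. We do not claim that the exponent
$1/4$ is optimal.
\end{rmk}

\section{Example: the case $k=2$}\label{s:example}

Write $\bar\Gamma_r=\Gamma_r(F)-E[\Gamma_r(F)]$. When $k=2$, the quantities in
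Lemma~\ref{l:identity} are
\[
R(F)=\frac{\bar\Gamma_2}{4}-\frac{\alpha_1+\alpha_2}{2}\,\bar\Gamma_1
+\alpha_1\alpha_2F,\qquad
c_1=\frac{\kappa_2(F)}2,\qquad
c_2=\frac{\kappa_3(F)}8-\frac{\alpha_1\kappa_2(F)}2 ,
\]
and the exceptional point in the proof of Theorem~\ref{t:main} is
$b=-\alpha_1-\alpha_2$.

Take $\alpha_1=-\alpha_2=\frac12$, so that $F_\infty$ has the law of $N_1N_2$.
Let $F\in\DD^\infty$ be centered, with $\kappa_2(F)=1$ and $\kappa_3(F)=0$. Then
$R(F)=\frac14(\Gamma_2(F)-F)$, $\beta_2=-4$ and $b=0$, and \eqref{e:identity} can
be rearranged as
\[
\widehat{(x\mu_F+4\nu_F)}(t)=\frac{it\,\hat\mu_F(t)+4\,\hat\nu_F(t)}{1+t^2}.
\]
The right-hand side is square-integrable. Hence $x\mu_F+4\nu_F$ has a density in
$L^2(\R)$, with no non-degeneracy assumption on $DF$. This is the smoothing effect
behind Lemma~\ref{l:plancherel}. Its first-order analogue, the absolute continuity
of the measure $A\mapsto E[\Gamma_1(F)\mathbf 1_A(F)]$, underlies the density
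formula of Nourdin and Viens \cite{NV}. For such an $F$,
Corollary~\ref{c:rate} reads
\[
\dtv(F,N_1N_2)\leq C\,\Big(E\big|E[\Gamma_2(F)\,|\,F]-F\big|\Big)^{1/4}.
\]

\end{document}
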